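\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pred}{Pred}

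\title[Minimal embedded resolutions on arithmetic surfaces]{Explicit minimal embedded resolutions of divisors on arithmetic surfaces over arbitrary discrete valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14B05, 14J17; Secondary: 13F30, 14H25}
\keywords{Mac Lane valuation, embedded resolution, Newton polygon, imperfect residue field}

\begin{document}

\begin{abstract}
Let $K$ be a discretely valued field with valuation ring $\OO_K$. When the residue field is perfect, Obus and Srinivasan used Mac Lane valuations to describe the minimal embedded resolution of the zero divisor of a polynomial on $\PP^1_{\OO_K}$, in closed form if the polynomial is irreducible over the maximal unramified extension. We give such a description for every reduced divisor on every normal model of $\PP^1_K$, and on every regular model of an arbitrary curve, whenever a resolution exists. No hypothesis is made on $K$ or on its residue field. The valuations are read off from the continued fractions of the slopes of finitely many Newton polygons.
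\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Let $K$ be a field with a discrete valuation, with valuation ring $\OO_K$, residue field $k$ and completion $\hat K$. Let $\mc Y$ be a normal model of a curve over $K$, and let $D$ be a reduced effective Weil divisor on $\mc Y$, with generic fiber $D_K$. An \emph{embedded resolution} of $(\mc Y,D)$ is a proper birational morphism $\mc Z\to\mc Y$ such that both $\mc Z$ and the strict transform of $D$ are regular. It is \emph{minimal} if every other one factors through it.

Obus and Srinivasan \cite[Theorems 1.1 and 4.3]{OS} study the case where $k$ is perfect, $\mc Y=\PP^1_{\OO_K}$, and $D=\divi_0(f)$ is the zero divisor of a polynomial. For $k$ algebraically closed and $f$ monic and irreducible, they list the valuations of $K(x)$ attached to the components of the minimal embedded resolution. They reach perfect $k$ by \'etale descent. For reducible $f$ they resolve each factor and then blow up until the factors are separated, but the valuations created in this last step are not listed \cite[\S5.3]{OS}. Our main result removes the restrictions on the field, the divisor, the model and the curve.

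\begin{theorem}\label{Tintro}
Let $K$ be any discretely valued field. Let $\mc Y$ be
\begin{enumerate}[\upshape (i)]
\item a regular model of any curve over $K$, or
\item a normal model of $\PP^1_K$,
\end{enumerate}
and let $D$ be a reduced effective divisor on $\mc Y$. The pair $(\mc Y,D)$ has a minimal embedded resolution if and only if $D_K\otimes_K\hat K$ is reduced. In that case the resolution is given by an explicit finite list of inductive valuations. The list is that of Theorem~\ref{Tlocal}, applied at each singular point of $D$, in case \textup{(i)}, and that of Theorem~\ref{Tnormal} in case \textup{(ii)}.
\end{theorem}

\begin{remark}
The existence criterion goes back to Krull, and the content of the theorem is the list. The criterion holds if $K$ is complete or $D_K$ is \'etale over $K$. It fails for $x^p-\alpha^p$ if $K$ has characteristic $p$ and $\alpha\in\hat K\setminus K$ satisfies $\alpha^p\in K$.
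\end{remark}

To produce the list one does not need to factor the equation of $D$, to complete $K$, or to extend it. One only factors polynomials over finite extensions of $k$. For an irreducible polynomial the answer is short enough to state here. Write $\mc X(v)$ for the smallest regular model dominating $\PP^1_{\OO_K}$ that has a component with valuation $v$. If $\mu=[c_0;c_1,\dots,c_s]$ is a continued fraction, with $c_s\ge2$ when $s\ge1$, put $\|\mu\|=c_0+\dots+c_s$.

\begin{theorem}\label{Tirr}
Let $f\in\OO_K[x]$ be monic, irreducible over $\hat K$, and reducible over $k$. Let
\[
v_f=[v_0,\ v_1(\phi_1)=\lambda_1,\dots,v_n(\phi_n)=\lambda_n],\qquad \deg\phi_1<\dots<\deg\phi_n<\deg f,
\]
be the Mac Lane valuation over which $f$ is a key polynomial. Put $N_i=e(v_{i-1}/v_0)$ and $\mu_i=N_i(\lambda_i-v_{i-1}(\phi_i))$, and write $\mu_n=[c_0;c_1,\dots,c_s]$.
\begin{enumerate}[\upshape (i)]
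\item If $\deg f>e(v_n/v_{n-1})\deg\phi_n$, the minimal embedded resolution of $(\PP^1_{\OO_K},\divi_0(f))$ is $\mc X(v_f)$. Its special fiber has $1+\sum_i\|\mu_i\|$ components.
\item If $\deg f=e(v_n/v_{n-1})\deg\phi_n$, it is $\mc X(v_f^\flat)$, where
\[
v_f^\flat=\Bigl[v_{n-1},\ v_f^\flat(\phi_n)=v_{n-1}(\phi_n)+\frac{[c_0;c_1,\dots,c_{s-1}]}{N_n}\Bigr].
\]
Its special fiber has $1+\sum_i\|\mu_i\|-c_s$ components.
\end{enumerate}
\end{theorem}

When $k$ is algebraically closed only case (ii) occurs, and we recover \cite[Theorem 4.3]{OS}; see Remark~\ref{Rcompare}. When $k$ is imperfect, the answer cannot be obtained by descent from a field with perfect residue field. Indeed, an inseparable extension of $k$ can increase the number of components by an arbitrarily large amount (Example~\ref{Eimperfect}).

Resolutions of divisors on models of $\PP^1_K$ are used to build regular models of covers and to count their components; see \cite{OShyp,OSsuper,OSS}. The description of models by the valuations of Mac Lane \cite{MacLane} is due to R\"uth \cite{Ruth}. For algebraically closed $k$, Obus and Wewers \cite{OW} used it to resolve the singularities of normal models, which is the case $D=0$ of Theorem~\ref{Tintro}(ii). Over complete fields whose residue field need not be algebraically closed, Kunzweiler and Wewers \cite{KW} construct models of $\PP^1_K$ on which a divisor has normal crossings, and Muselli \cite{Muselli} constructs normal crossings models of hyperelliptic curves. Normal crossings usually require more blowups than the minimal embedded resolution does. Corollary~\ref{Cnc} gives the exact difference.

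Several of our tools have a long history. For complex plane curves, the relation between blowups and continued fractions goes back to Enriques. See \cite{GGP} for an account in terms of Newton polygons and the Stern--Brocot tree, which is the point of view of our \S\ref{Sblowups}. Higher Newton polygons and residual polynomials come from the work of Ore, Mac Lane and Montes \cite{GMN,FGMN}, and for $\PP^1$ the tree in Definition~\ref{Dtree} is essentially the one explored by the Montes algorithm. On a general surface, our keys are a variant of the generating sequences of Spivakovsky \cite{Spivakovsky} and of Cutkosky and Vinh \cite{CV}. The latter allow arbitrary residue fields, and they prove that strict transforms of the terms of such a sequence are regular parameters.

The proof rests on two observations. First, if $u$ is a regular parameter of a two-dimensional regular local ring $A$, then $A[1/u]$ has a division algorithm. So $\phi$-adic expansions and Mac Lane's formula make sense at any point of a regular surface, even one that is not smooth over any discrete valuation ring. Second, a function of smaller degree than a key $\phi$ cannot vanish at the point singled out by $\phi$, once its vertical part is removed. Hence the $\phi$-adic expansion of $f$ is a sum of monomials in two regular parameters at that point, with unit coefficients. This gives the exact multiplicity of $D$ at every infinitely near point, and separability plays no role.

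For curves other than $\PP^1_K$ we start from a regular model. We do not resolve arbitrary normal surface singularities.

\subsection{Outline of the paper}
In \S\ref{Sblowups} we compute multiplicities under monomial blowups. In \S\ref{Smaclane} we set up Mac Lane valuations on a regular surface and compare them with the usual ones on $K(x)$. In \S\ref{Sresolution} we prove Theorem~\ref{Tintro}(i) and Theorem~\ref{Tirr}, and give examples. In \S\ref{Snormal} we prove Theorem~\ref{Tintro}(ii).

\section*{Notation and conventions}
We write $\nu$ for the valuation of $K$ and $\pi$ for a uniformizer, with $\nu(\pi)=1$. A \emph{curve} over $K$ is integral, regular and projective. A \emph{model} of it is a normal, integral, flat, proper $\OO_K$-scheme with that generic fiber. A model \emph{includes} a valuation $v$ if some component $E_v$ of its special fiber has the valuation ring of $v$ as its local ring. We write $e(v/w)$ for the index of the value group of $w$ in that of $v$. The local ring and residue field at a point $Q$ are $\OO_Q$ and $\kappa(Q)$, and a bar denotes a residue class. Fractions are in lowest terms, with $0=0/1$ and $\infty=1/0$.

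\section{Blowups and Newton polygons}\label{Sblowups}

\subsection{Infinitely near points}\label{Snear}
Let $\mc X$ be a regular model of a curve, or the spectrum of a two-dimensional regular local ring. An \emph{infinitely near point} is a closed point on a scheme obtained from $\mc X$ by finitely many blowups at closed points. Two such points are identified if they have the same local ring. We say that $Q$ \emph{precedes} $Q'$, and write $Q\le Q'$, if $\OO_{Q'}$ dominates $\OO_Q$. The points preceding a given point form a finite chain. For an effective divisor $D$ on $\mc X$, let $m_Q(D)$ be the multiplicity at $Q$ of its strict transform. We use three standard facts, none of which requires excellence.

\begin{enumerate}[(F1)]
\item A proper birational morphism $\mc Z\to\mc X$ with $\mc Z$ regular is a composite of blowups at closed points \cite[Tag 0C5R]{Stacks}. Thus $\mc Z$ is the blowup $\mc X_T$ of a finite set $T$ of infinitely near points that is closed under taking predecessors. Moreover $\mc X_{T'}$ dominates $\mc X_T$ if and only if $T\subseteq T'$.
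\item Suppose a discrete valuation ring of the function field dominates $\OO_P$ for a closed point $P\in\mc X$, and its residue field is transcendental over $\kappa(P)$. Then it is the local ring of the exceptional curve of a unique infinitely near point \cite[Proposition 3]{Abhyankar}.
\item Let $P$ be a closed point of a reduced divisor $D$. Finitely many point blowups make $D$ regular above $P$ if and only if $\hat{\OO}_{D,P}$ is reduced (Krull; see \cite[Theorem 1.101]{Kollar}).
\end{enumerate}

\begin{lemma}\label{Lsing}
Let $D$ be reduced, and let $\Sing(D)$ be the set of infinitely near points $Q$ with $m_Q(D)\ge2$. This set is closed under taking predecessors, and $\mc X_T$ is an embedded resolution if and only if $\Sing(D)\subseteq T$. Hence an embedded resolution exists if and only if $\Sing(D)$ is finite, and then $\mc X_{\Sing(D)}$ is the minimal one.
\end{lemma}

\begin{proof}
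The strict transform is singular at $Q$ exactly when $m_Q(D)\ge2$. A regular curve is unchanged by a point blowup, which gives the first claim. The closed points of $\mc X_T$ are the minimal points not in $T$. By the first claim, none of them lies in $\Sing(D)$ if and only if $\Sing(D)\subseteq T$. Now apply (F1).
\end{proof}

\subsection{Stern--Brocot paths}
We refer to \cite[\S4.5, \S6.7]{GKP} for the Stern--Brocot tree. Each $r=a/b\in\Q_{>0}$ has two \emph{parents} $r^-=a^-/b^-$ and $r^+=a^+/b^+$ in $\Q_{\ge0}\cup\{\infty\}$, determined by
\[
a=a^-+a^+,\qquad b=b^-+b^+,\qquad a^+b^--a^-b^+=1.
\]
The \emph{lower child} of $r$ is the fraction with parents $r^-$ and $r$, and the \emph{upper child} is the one with parents $r$ and $r^+$. Joining each $r$ to these two children makes $\Q_{>0}$ a binary tree with root $1$.

For $\mu\in\Q_{\ge0}\cup\{\infty\}$, let $\SB(\mu)$ be the set of fractions on the following path. Start at $1$. From $r$, move to the lower child if $\mu<r$, move to the upper child if $\mu>r$, and stop if $\mu=r$. Thus $\SB(0)=\{1,\frac12,\frac13,\dots\}$ and $\SB(\infty)=\{1,2,3,\dots\}$. For $\mu=[c_0;c_1,\dots,c_s]\in\Q_{>0}$, we have $r\in\SB(\mu)$ if and only if $r^-<\mu<r^+$. In this case the path consists, in order, of the $\|\mu\|$ fractions
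\begin{equation}\label{Epath}
[c_0;c_1,\dots,c_{i-1},j],\qquad 0\le i\le s,\quad 1\le j\le c_i.
\end{equation}

\begin{defn}\label{Dweights}
Let $r\in\Q_{>0}$ and $\mu,\mu'\in\Q_{\ge0}\cup\{\infty\}$.
\begin{itemize}
\item If $r\notin\SB(\mu)$, put $m_r(\mu)=0$. If $r\in\SB(\mu)$, put $m_r(\mu)=1$ for $\mu\in\{0,\infty\}$, and put $m_r(\mu)=\min(a^+q-b^+p,\ b^-p-a^-q)$ for $\mu=p/q\in\Q_{>0}$.
\item For $\mu\in\Q_{>0}$, let $\SB^\flat(\mu)$ be the path \eqref{Epath} with its last $c_s$ terms removed. Put $\SB^\flat(0)=\SB^\flat(\infty)=\emptyset$.
\item For $\mu<\mu'$, let $\sigma(\mu,\mu')$ be the fraction $a/b\in\Q_{>0}\cap[\mu,\mu']$ for which $a+b$ is least.
\end{itemize}
\end{defn}

If $\SB^\flat(\mu)$ is not empty, it is the path to the convergent $[c_0;c_1,\dots,c_{s-1}]$.

\begin{lemma}\label{Lpaths}\hfill
\begin{enumerate}[\upshape (i)]
\item We have $m_r(\mu)\ge1$ if and only if $r\in\SB(\mu)$, and $m_r(\mu)\ge2$ if and only if $r\in\SB^\flat(\mu)$.
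\item If $\mu<\mu'$, then $\SB(\mu)\cap\SB(\mu')=\SB(\sigma(\mu,\mu'))$. This set is contained in $\SB(\mu'')$ whenever $\mu\le\mu''\le\mu'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we may assume $\mu=p/q\in\Q_{>0}$. For $r\in\SB(\mu)$, the two numbers in the minimum are the positive integers $\alpha,\beta$ with $(p,q)=\alpha(a^-,b^-)+\beta(a^+,b^+)$. At $r=1$ they are $q$ and $p$. Each step along the path subtracts the smaller from the larger, and the path ends when both equal $1$. So $\min(\alpha,\beta)$ runs through the successive divisors $q=\rho_0>\rho_1>\dots>\rho_s=1$ of the Euclidean algorithm, with $\rho_i$ occurring $c_i$ times. This proves (i).

The paths to all points of $[\mu,\mu']$ agree until they first reach some $r\in[\mu,\mu']$. Every other positive rational in the interval is a descendant of $r$, so $r=\sigma(\mu,\mu')$. At $r$, either one of the paths to $\mu$ and $\mu'$ stops, or they move to different children. This proves (ii).
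\end{proof}

\subsection{Monomial blowups}\label{Smonomial}
Let $B$ be a two-dimensional regular local ring with residue field $\kappa$ and regular parameters $(t,z)$. Let $E_0$ and $E_\infty$ be the curves $t=0$ and $z=0$. We keep the same name for a curve and its strict transforms.

For each $r=a/b\in\Q_{>0}$ we define an infinitely near point $Q_r$, with residue field $\kappa$ and exceptional curve $E_r$. It comes with regular parameters $t_r,z_r$ that cut out $E_{r^-},E_{r^+}$ and satisfy
\begin{equation}\label{Emonomial}
t=t_r^{b^-}z_r^{b^+},\qquad z=t_r^{a^-}z_r^{a^+}.
\end{equation}
Let $Q_1$ be the closed point, with $(t_1,z_1)=(t,z)$. Given $Q_r$, the function $y=z_r/t_r=z^b/t^a$ is a coordinate on $E_r\cong\PP^1_\kappa$. To the upper child of $r$ we attach the point $y=0$, with parameters $(t_r,y)$. To the lower child we attach the point $y=\infty$, with parameters $(1/y,z_r)$. Both satisfy \eqref{Emonomial}.

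The remaining closed points of $E_r$ correspond to the monic irreducible polynomials $\psi\neq y$ in $\kappa[y]$. We denote them by $Q_{r,\psi}$. At such a point $y$ is a unit, $t_r$ cuts out $E_r$, and
\begin{equation}\label{Efree}
t=t_r^{b}y^{b^+},\qquad z=t_r^{a}y^{a^+}.
\end{equation}
By construction, each infinitely near point of $\Spec B$ satisfies exactly one of the following: it is $Q_r$ for a unique $r$, or it is preceded by a unique $Q_{r,\psi}$.

Now let $g\in B[1/t]$ be given as a nonempty finite sum
\begin{equation}\label{Eunitexp}
g=\sum_{j\in J}\epsilon_j\,t^{i_j}z^j,\qquad J\subset\Z_{\ge0},\quad i_j\in\Z,\quad \epsilon_j\in B^\times.
\end{equation}
Its \emph{Newton polygon} is the convex hull of the sets $(j,i_j)+\mathbb R_{\ge0}^2$. For $\mu=p/q\in\Q_{>0}$, define $\ell_\mu(g)$ by letting $q\,\ell_\mu(g)$ be the horizontal length of the edge of slope $-\mu$. It is $0$ if there is no such edge. Put $\ell_\infty(g)=\min J$.

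For $r=a/b\in\Q_{>0}$, let $j_0$ be the least index minimizing $bi_j+aj$. Every minimizing index has the form $j_0+lb$. The \emph{residual polynomial} is the sum over these indices
\[
R_r(g)=\sum_l\bar\epsilon_{j_0+lb}\,y^l\in\kappa[y].
\]
It has degree $\ell_r(g)$ and nonzero constant term. Finally, let $g^\circ=t^{-\min_j i_j}g\in B$. The order of $g^\circ$ modulo $t$ is the least $j$ for which $i_j$ is minimal, so
\begin{equation}\label{Ewidth}
\length B/(t,g^\circ)=\ell_\infty(g)+\sum_{p/q\in\Q_{>0}}q\,\ell_{p/q}(g).
\end{equation}

\begin{prop}\label{Ptoric}
Let $r=a/b\in\Q_{>0}$, and let $G=\divi(g^\circ)$.
\begin{enumerate}[\upshape (i)]
\item $\ord_{E_r}(g)=\min_j(bi_j+aj)$.
\item $m_{Q_r}(G)=\sum_{0<\mu\le\infty}\ell_\mu(g)\,m_r(\mu)$, and $m_{Q_r}(E_0)=m_r(0)$.
\item The restriction to $E_r$ of a local equation for the strict transform of $G$ at $Q_{r,\psi}$ vanishes there to order $\ord_\psi R_r(g)$.
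\end{enumerate}
In particular, the polygon does not depend on the expression \eqref{Eunitexp}, and neither does $R_r(g)$ up to a constant factor.
\end{prop}

\begin{proof}
We may assume $g=g^\circ$. By \eqref{Emonomial}, the $t^{i_j}z^j$ are distinct monomials in $t_r,z_r$, of total degrees $bi_j+aj$. Their coefficients are units, and $\ord_{E_r}$ is the order function of $\OO_{Q_r}$. This gives (i).

The curve $E_0$ passes through $Q_r$ exactly when $r^-=0$, that is, when $r\in\SB(0)$. Likewise $E_\infty$ passes through $Q_r$ exactly when $r\in\SB(\infty)$. Both curves are regular. So in (ii) we may divide by $z^{\ell_\infty(g)}$ and assume that $g$ is prime to $tz$. The compact edges of the polygon then join the two axes, and (i) becomes
\[
\ord_{E_{a/b}}(g)=\sum_{p/q\in\Q_{>0}}\ell_{p/q}(g)\min(aq,bp).
\]
This also holds for $a/b\in\{0,\infty\}$, where both sides vanish. The strict transform at $Q_r$ is obtained by removing all factors $t_r$ and $z_r$ from $g$. Hence
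\[
m_{Q_r}(G)=\ord_{E_r}(g)-\ord_{E_{r^-}}(g)-\ord_{E_{r^+}}(g),
\]
and the coefficient of $\ell_{p/q}(g)$ on the right is
\[
\min(aq,bp)-\min(a^-q,b^-p)-\min(a^+q,b^+p).
\]
If $p/q\ge r^+$, all three minima are attained by the first entry. If $p/q\le r^-$, all are attained by the second. In both cases the coefficient is $0$. Otherwise it is $\min(aq,bp)-a^-q-b^+p=m_r(p/q)$. This proves (ii).

By (i) and \eqref{Efree}, the function $g/(t^{i_{j_0}}z^{j_0})$ is a local equation for the strict transform at $Q_{r,\psi}$. Its restriction to $E_r$ is $R_r(g)$, which proves (iii).
\end{proof}

\section{Mac Lane valuations on a regular surface}\label{Smaclane}

In this section $(A,\mf m)$ is any two-dimensional regular local ring, $P$ is its closed point, and $u\in\mf m\setminus\mf m^2$ is fixed. The ring $A_u=A[1/u]$ takes the place of $K[x]$, and $v_0=\ord_u$ takes the place of the Gauss valuation.

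\subsection{Expansions}
The \emph{local degree} of a nonzero $g\in A_u$ is
\[
d(g)=\length A/(u,\ u^{-v_0(g)}g).
\]
This is the order of $u^{-v_0(g)}g$ in the discrete valuation ring $A/uA$, so $d(gh)=d(g)+d(h)$. We put $d(0)=-\infty$.

\begin{lemma}\label{Ldivision}
Let $\phi\in\mf m\setminus uA$. Every $g\in A_u$ is a finite sum $\sum_{j\ge0}h_j\phi^j$ with $h_j\in A_u$ and $d(h_j)<d(\phi)$.
\end{lemma}

\begin{proof}
We use induction on $d(g)$. We may assume that $d(g)\ge d(\phi)$ and $v_0(g)=0$, so that $g\in(u,\phi)$. If $g=\phi h$ with $h\in A$, put $h_0=0$. Otherwise, by Krull's intersection theorem, there is a largest $m\ge1$ with $g\in(u^m,\phi)$. Write $g=u^mh'+\phi h$ with $h,h'\in A$, and put $h_0=u^mh'$. Since $m$ is maximal, $h'\notin(u,\phi)$, so $d(h_0)<d(\phi)$. In both cases $g=h_0+\phi h$ and $g\equiv\phi h\pmod u$. Thus $d(h)=d(g)-d(\phi)$, and induction applies to $h$.
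\end{proof}

We call such a sum a \emph{$\phi$-adic expansion} of $g$. It need not be unique.

\subsection{Charts and keys}

\begin{defn}\label{Dchart}
A \emph{chart} $C=(Q,w,\phi)$ consists of an infinitely near point $Q$, a valuation $w$, and an element $\phi\in\mf m\setminus uA$, together with regular parameters $(t,z)$ of $\OO_Q$ and an integer $N\ge1$, subject to the following conditions.
\begin{enumerate}[(a)]
\item We have $u\in t^N\OO_Q^\times$, $\ w=\frac1N\ord_t$, and $\phi=t^{Nw(\phi)}z$.
\item Every nonzero $g\in A_u$ satisfies $d(g)\ge d(\phi)L_C(g)$, where
\[
L_C(g)=\length\OO_Q/(t,\ t^{-Nw(g)}g).
\]
\end{enumerate}
\end{defn}

If $(u,\phi)=\mf m$, then $(P,v_0,\phi)$ is a chart, with $(t,z)=(u,\phi)$ and $L_C=d$. We call it an \emph{initial chart}. In any chart $N=e(w/v_0)$. Also, $t=0$ is the only component of the total transform of $\divi(u)$ through $Q$. So $t^{-Nw(g)}g$ cuts out the strict transform of $\divi(u^{-v_0(g)}g)$ at $Q$.

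Let $C$ be a chart. If $h\ne0$ and $d(h)<d(\phi)$, then (b) forces $L_C(h)=0$, that is,
\begin{equation}\label{Esmall}
h\in t^{Nw(h)}\OO_Q^\times .
\end{equation}
A $\phi$-adic expansion $g=\sum h_j\phi^j$ is therefore an expression \eqref{Eunitexp} for $B=\OO_Q$, with
\begin{equation}\label{Epoints}
(j,i_j)=\bigl(j,\ Nw(h_j\phi^j)\bigr)\qquad(h_j\ne0).
\end{equation}
So all of \S\ref{Smonomial} applies. We add $C$ to the notation and write $Q_{C,r}$, $Q_{C,r,\psi}$, $E_{C,r}$, $\ell_{C,\mu}(g)$ and $R_{C,r}(g)$.

For $r=a/b\in\Q_{>0}$, the curve $E_{C,r}\cong\PP^1_{\kappa(Q)}$ has multiplicity $Nb$ in $\divi(u)$. Let $v_{C,r}$ be its valuation, normalized by $v_{C,r}(u)=1$. By Proposition~\ref{Ptoric}(i),
\begin{equation}\label{Eaug}
v_{C,r}\Bigl(\sum_jh_j\phi^j\Bigr)=\min_j\bigl(w(h_j)+j\lambda\bigr),\qquad\text{where }\lambda=w(\phi)+\frac rN .
\end{equation}
This is Mac Lane's formula for an augmented valuation, so we write $v_{C,r}=[w,\ v(\phi)=\lambda]$. We also put $v_{C,0}=w$.

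\begin{defn}
Let $C=(Q,w,\phi)$ be a chart, let $r=a/b\in\Q_{>0}$, and let $\psi\ne y$ be monic and irreducible in $\kappa(Q)[y]$. A \emph{key} for $(C,r,\psi)$ is an element $\phi'\in A\setminus uA$ such that $\psi$ divides $R_{C,r}(\phi')$ and $d(\phi')=b\deg(\psi)\,d(\phi)$.
\end{defn}

\begin{prop}\label{Pkey}
Keys for $(C,r,\psi)$ exist. If $\phi'$ is one, then $C'=(Q_{C,r,\psi},v_{C,r},\phi')$ is a chart, with $t'=t_r$ and $N'=Nb$. Moreover $L_{C'}(g)=\ord_\psi R_{C,r}(g)$ for all nonzero $g\in A_u$.
\end{prop}

\begin{proof}
Condition (b) for $C$ and \eqref{Ewidth} give
\begin{equation}\label{Echain}
d(g)\ \ge\ d(\phi)L_C(g)\ \ge\ d(\phi)\,b\,\ell_{C,r}(g)\ \ge\ d(\phi)\,b\deg(\psi)\,\ord_\psi R_{C,r}(g).
\end{equation}
Let $\phi'$ be a key. The formula for $L_{C'}$ is Proposition~\ref{Ptoric}(iii), so \eqref{Echain} is condition (b) for $C'$. Taking $g=\phi'$ shows that $L_{C'}(\phi')=1$. Hence $t_r$ and the strict transform of $\phi'$ are regular parameters at $Q_{C,r,\psi}$. The rest of condition (a) follows from \eqref{Efree}.

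It remains to construct a key. The ring $\OO_Q/(z)$ is a discrete valuation ring with uniformizer $t$ and residue field $\kappa(Q)$. Let $F$ be its fraction field. As $z\nmid u$, the curve $z=0$ is not exceptional. So $F$ is the residue field of a height one prime of $A_u$. This prime is maximal, so $A_u\to F$ is surjective. The map kills $\phi$. By Lemma~\ref{Ldivision}, every element of $F$ is therefore the image of some $h$ with $d(h)<d(\phi)$. By \eqref{Esmall}, for any $i\in\Z$ and $\gamma\in\kappa(Q)^\times$ we can thus find such an $h$ of the form $\epsilon t^i$, with $\epsilon$ a unit and $\bar\epsilon=\gamma$.

Write $\psi=\sum_{l=0}^m\gamma_ly^l$, with $m=\deg\psi$. Put $h_m=1$, and put $h_l=0$ if $\gamma_l=0$. For the other $l$, choose $h_l$ as above with $\gamma=\gamma_l$ and $i=(m-l)(bNw(\phi)+a)$. Let
\[
\phi'=\sum_{l=0}^mh_l\,\phi^{bl}.
\]
Its points \eqref{Epoints} lie on a line of slope $-r$, and $R_{C,r}(\phi')=\psi$. The nonzero terms of the sum have distinct local degrees, and the largest is $d(\phi^{bm})$. It follows that $v_0(\phi')$ is the least $v_0$-value of a term, and that $d(\phi')$ is the least local degree among the terms with this value. But \eqref{Echain} gives $d(\phi')\ge d(\phi^{bm})$. So $\phi^{bm}$ is the only such term. Hence $v_0(\phi')=0$ and $d(\phi')=bm\,d(\phi)$, and $\phi'$ is a key.
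\end{proof}

\begin{remark}
No blowup has to be carried out to compute these data. The values \eqref{Epoints} in $C'$ come from \eqref{Eaug}. The residue field of $C'$ is $\kappa(Q)[y]/(\psi)$. If $h\neq 0$ and $d(h)<d(\phi')$, then by \eqref{Efree} the unit attached to $h$ by \eqref{Esmall} in $C'$ has residue $y^{b^+i_{j_0}+a^+j_0}R_{C,r}(h)\bmod\psi$. Here $j_0$ is the index used to define $R_{C,r}(h)$.
\end{remark}

A \emph{chain} is a sequence of charts $C_i=(Q^{(i)},v_{i-1},\phi_i)$, for $1\le i\le n$, in which $C_1$ is initial and $C_{i+1}$ is obtained from a key for some $(C_i,\mu_i,\psi_i)$. All charts from now on belong to chains.

Every infinitely near point $Q$ equals $Q_{C_n,\mu_n}$ for some chain and some $\mu_n\in\Q_{>0}$. Indeed, suppose $Q\ge Q^{(i)}$ is not of the form $Q_{C_i,r}$. Then it is preceded by some $Q_{C_i,\mu_i,\psi_i}$, and we extend the chain to this point. The process stops because $Q$ has finitely many predecessors. The valuation of the exceptional curve of $Q$ is then
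\[
v=v_{C_n,\mu_n}=[v_0,\ v_1(\phi_1)=\lambda_1,\dots,v_n(\phi_n)=\lambda_n],\qquad \mu_i=N_i\bigl(\lambda_i-v_{i-1}(\phi_i)\bigr),
\]
where $N_i=e(v_{i-1}/v_0)$. The valuations of the points preceding $Q$, including $Q$ itself, form the set
\begin{equation}\label{Epred}
\Pred(v)=\{v_{C_i,r}\mid 1\le i\le n,\ r\in\SB(\mu_i)\}.
\end{equation}
We put $\Pred(v_0)=\emptyset$.

\subsection{The projective line}\label{Sline}
Let $P$ be a closed point of $\PP^1_{\OO_K}$, and take $A=\OO_P$ and $u=\pi$. Then $v_0$ is the Gauss valuation. After replacing $x$ by $1/x$ if $P$ is at infinity, we have $P=(\pi,\phi_1)$, where $\phi_1\in\OO_K[x]$ is monic with irreducible reduction. For nonzero $g\in K[x]$, the local degree $d(g)$ is the multiplicity of $\bar\phi_1$ in the reduction of $\pi^{-v_0(g)}g$. Hence
\begin{equation}\label{Edegree}
d(g)\deg\phi_1\le\deg g .
\end{equation}
If $g$ is monic and equality holds, then $v_0(g)=0$.

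Call a chart $C=(Q,w,\phi)$ \emph{polynomial} if $\phi$ is a monic polynomial for which \eqref{Edegree} is an equality. The initial chart $(P,v_0,\phi_1)$ is polynomial. In a polynomial chart, \eqref{Edegree} shows that the usual $\phi$-adic expansion of a polynomial is one in our sense.

Suppose $\phi'\in K[x]$ is monic of degree $b\deg\psi\deg\phi$, and $R_{C,r}(\phi')$ is a constant multiple of $\psi$. By \eqref{Echain} and \eqref{Edegree}, $\phi'$ is a key and the next chart is polynomial. Such $\phi'$ exist. Indeed, in the proof of Proposition~\ref{Pkey}, the image of $K[x]$ in $F$ is a domain that is finite over $K$, hence a field. It is all of $F$, because $A_u$ is a localization of $K[x]$. So the $h_l$ can be chosen to be polynomials of degree less than $\deg\phi$. On $\PP^1_{\OO_K}$ we will only use polynomial charts.

The standard criterion for key polynomials \cite[\S5]{FGMN} reads as follows. A monic $\phi'$ is a key polynomial over $v=[w,\ v(\phi)=\lambda]$, not $v$-equivalent to $\phi$, if and only if its residual polynomial $R$ is irreducible and $\deg\phi'=e(v/w)\deg R\deg\phi$. So chains of polynomial charts are Mac Lane's chains of augmentations in which consecutive key polynomials are inequivalent. These include all chains with strictly increasing degrees. We need this comparison only to state Theorem~\ref{Tirr} in the usual language.

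\section{The minimal embedded resolution}\label{Sresolution}

We keep the notation of \S\ref{Smaclane}. Let $f\in A$ be nonzero and squarefree, and let $D=\divi(f)$.

\subsection{Arbitrary reduced divisors}
For a chart $C$, put $\ell_{C,0}(f)=1$ if $C$ is initial and $u\mid f$, and put $\ell_{C,0}(f)=0$ otherwise. The \emph{slopes} of $f$ in $C$ are the $\mu\in\Q_{\ge0}\cup\{\infty\}$ with $\ell_{C,\mu}(f)>0$. Note that $\ell_{C,\infty}(f)\le1$, because this number is the order of $f$ along the non-exceptional curve $z=0$.

\begin{defn}\label{Dtree}
A \emph{tree of charts} $\mc T(f)$ is built as follows. Its root is any initial chart. A chart $C$ in the tree has one successor for each pair $(r,\psi)$ such that $\psi^2$ divides $R_{C,r}(f)$. This successor is the chart given by any key for $(C,r,\psi)$. For $C\in\mc T(f)$, put
\[
\Sigma_C=\bigcup_{\ell_{C,\mu}(f)\ge2}\SB(\mu)\ \ \cup\bigcup_{\ell_{C,\mu}(f)=1}\SB^\flat(\mu)\ \ \cup\ \bigcup_{\mu<\mu'}\SB(\sigma(\mu,\mu')),
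\]
where the last union is over pairs of consecutive slopes of $f$ in $C$.
\end{defn}

Each $\Sigma_C$ is finite, since $\ell_{C,0}(f)$ and $\ell_{C,\infty}(f)$ are at most $1$.

\begin{theorem}\label{Tlocal}
The following conditions are equivalent: the pair $(\Spec A,D)$ has an embedded resolution; $f$ is squarefree in $\hat A$; the tree $\mc T(f)$ is finite. If they hold, the exceptional curves of the minimal embedded resolution correspond to the valuations
\[
v_{C,r}=\Bigl[w,\ v(\phi)=w(\phi)+\frac{r}{e(w/v_0)}\Bigr],\qquad C=(Q,w,\phi)\in\mc T(f),\quad r\in\Sigma_C .
\]
These valuations are distinct, so the resolution consists of exactly $\sum_C|\Sigma_C|$ blowups.
\end{theorem}

\begin{proof}
The strict transform of $\divi(u)$ is the curve $E_0$ of the initial chart, and it misses the point of every other chart. So Proposition~\ref{Ptoric}(ii) gives, for every chart $C$,
\begin{equation}\label{Emult}
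m_{Q_{C,r}}(D)=\sum_{0\le\mu\le\infty}\ell_{C,\mu}(f)\,m_r(\mu).
\end{equation}
This sum is at least $2$ exactly when one term is at least $2$ or two terms are nonzero. By Lemma~\ref{Lpaths}(i), the first alternative says that $r$ lies in one of the first two unions defining $\Sigma_C$. By Lemma~\ref{Lpaths}(ii), the second says that $r$ lies in the third union. Thus $Q_{C,r}\in\Sing(D)$ if and only if $r\in\Sigma_C$.

Next we show that every $Q'\in\Sing(D)$ has the form $Q_{C,r}$ with $C\in\mc T(f)$. Let $C$ be the chart of the tree farthest from the root whose point precedes $Q'$. If $Q'$ is none of the $Q_{C,r}$, it is preceded by some $Q_{C,r,\psi}$. This point lies in $\Sing(D)$ by Lemma~\ref{Lsing}. Then $\psi^2$ divides $R_{C,r}(f)$ by Proposition~\ref{Ptoric}(iii). So $C$ has a successor at $Q_{C,r,\psi}$, contradicting the choice of $C$.

No $Q_{C,r}$ is preceded by the point of a successor of $C$, and no point is preceded by the points of two different successors of $C$. Hence $(C,r)\mapsto Q_{C,r}$ is injective on $\mc T(f)\times\Q_{>0}$. It therefore maps the pairs with $r\in\Sigma_C$ bijectively onto $\Sing(D)$.

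If $\mc T(f)$ is finite, then so is $\Sing(D)$. Conversely, each chart has finitely many successors. A chart $C$ with a successor has $\ell_{C,r}(f)\ge2$ for some $r$, so $\Sigma_C\ne\emptyset$. Hence $\mc T(f)$ is finite if $\Sing(D)$ is. The theorem now follows from Lemma~\ref{Lsing} and (F3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tintro}\textup{(i)}]
The vertical part of $D$ is a reduced curve of finite type over $k$. So it has finitely many singular points, and its completed local rings are reduced. The horizontal part $H$ is finite and flat over $\OO_K$. It has finitely many closed points $P$, and $H\otimes_{\OO_K}\OO_{\hat K}=\coprod_P\Spec\hat\OO_{H,P}$. By flatness, this scheme is reduced if and only if $D_K\otimes_K\hat K$ is. The two parts meet in a scheme of finite length, so their equations stay coprime after completion.

Thus $D$ has finitely many singular points, and all its completed local rings are reduced if and only if $D_K\otimes_K\hat K$ is reduced. Now apply Lemma~\ref{Lsing}, and apply Theorem~\ref{Tlocal} at each singular point with any choice of $u$.
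\end{proof}

The same tree gives the minimal resolution with normal crossings.

\begin{corollary}\label{Cnc}
Suppose that $u\nmid f$ and that $f$ is squarefree in $\hat A$. Let $\Sigma_C^{\mathrm{nc}}$ be the union of $\Sigma_C$ and the paths $\SB(\mu)$ for all slopes $\mu\notin\Z\cup\{\infty\}$ of $f$ in $C$. Consider the minimal regular modification of $\Spec A$ on which the reduced total transform of $\divi(uf)$ has normal crossings. Its exceptional curves correspond to the $v_{C,r}$ with $C\in\mc T(f)$ and $r\in\Sigma_C^{\mathrm{nc}}$.
\end{corollary}

\begin{proof}
Call an infinitely near point \emph{bad} if the total transform does not have normal crossings there. Predecessors of bad points are bad, so as in Lemma~\ref{Lsing} we must blow up exactly the bad points. A point $Q_{C,r,\psi}$ with $\ord_\psi R_{C,r}(f)\le1$ is not bad. As in the proof of Theorem~\ref{Tlocal}, every bad point is therefore some $Q_{C,r}$ with $C\in\mc T(f)$.

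Points of $\Sing(D)$ are bad, since they also lie on the total transform of $\divi(u)$. If $\mu\notin\Z\cup\{\infty\}$ is a slope, then $Q_{C,\mu}$ lies on $D$ and on two components of that total transform, so it is bad. Hence $Q_{C,r}$ is bad for all $r\in\Sigma_C^{\mathrm{nc}}$.

Now let $r\notin\Sigma_C^{\mathrm{nc}}$. If $D$ misses $Q_{C,r}$, this point is not bad. Otherwise $D$ is regular there, and $r$ lies on the path of exactly one slope, which is an integer or $\infty$. So $r$ is an integer, and $E_{C,r-1}$ is the only component of $\divi(u)$ through $Q_{C,r}$. By \eqref{Emult}, $D$ misses the point $Q_{C,r-1/2}$ where $E_{C,r-1}$ meets $E_{C,r}$. So $D$ is transverse to $E_{C,r-1}$, and $Q_{C,r}$ is not bad.
\end{proof}

\subsection{Irreducible divisors}

\begin{corollary}\label{Cirr}
Suppose that $f$ is irreducible in $\hat A$, that $u\nmid f$, and that $d(f)\ge2$. Then there is a chain $C_1,\dots,C_{n+1}$ with $n\ge1$, $\phi_{n+1}=f$ and $d(\phi_n)<d(f)$. For any such chain, the exceptional curves of the minimal embedded resolution correspond to the $v_{C_i,r}$ with $1\le i\le n$ and
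\[
r\in\begin{cases}\SB^\flat(\mu_n)&\text{if $i=n$ and $\deg\psi_n=1$,}\\ \SB(\mu_i)&\text{otherwise.}\end{cases}
\]
\end{corollary}

\begin{proof}
Any strict transform of $D$ is finite and birational over $\Spec A/(f)$. Its completion embeds in the fraction field of $\hat A/(f)$, so it has only one closed point. Hence the infinitely near points on $D$ are totally ordered.

The tree $\mc T(f)$ is finite by Theorem~\ref{Tlocal}, and each of its charts has $L_C(f)\ge2$. Since $\ell_{C,\infty}(f)\le1$, each of them has a slope $\mu\in\Q_{>0}$. By the total ordering and Proposition~\ref{Ptoric}, this is the only slope, and $R_{C,\mu}(f)$ is a constant times a power of one irreducible polynomial. So the tree is a chain $C_1,\dots,C_n$, and for $g=f$ the last two inequalities in \eqref{Echain} are equalities at each chart. The first is an equality at $C_1$, hence at every $C_i$ by induction. As $C_n$ has no successor, its residual polynomial is irreducible. So $f$ is a key there, and $d(f)=d(\phi_n)L_{C_n}(f)>d(\phi_n)$.

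Now take any chain as in the statement, and let $b_i$ be the denominator of $\mu_i$. By \eqref{Echain}, the numbers $d(\phi_i)L_{C_i}(f)$ do not increase with $i$. They equal $d(f)$ for $i=1$ and for $i=n+1$. So all the inequalities are equalities. For $i\le n$, it follows that $\mu_i$ is the only slope of $f$ in $C_i$, and that
\[
R_{C_i,\mu_i}(f)=\text{constant}\cdot\psi_i^{\,d(f)/d(\phi_{i+1})},\qquad \ell_{C_i,\mu_i}(f)=\frac{d(f)}{b_i\,d(\phi_i)}.
\]
The exponent is at least $2$ for $i<n$, and it is $1$ for $i=n$. So $C_1,\dots,C_n$ is a tree of charts for $f$. We have $\ell_{C_i,\mu_i}(f)\ge2$ for $i<n$, and $\ell_{C_n,\mu_n}(f)=\deg\psi_n$. Apply Theorem~\ref{Tlocal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tirr}]
By Hensel's lemma, $\bar f$ is a power of an irreducible polynomial. So $\divi_0(f)$ has one closed point $P$, and $d(f)\ge2$ there. For $A=\OO_P$, the ring $\hat A/(f)=\OO_{\hat K}[x]/(f)$ is a domain. Corollary~\ref{Cirr}, applied with polynomial charts, shows that $v_f$ exists, since repeated degrees can be removed from a chain \cite[Lemma 15.1]{MacLane}.

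By \S\ref{Sline}, the polynomials $\phi_1,\dots,\phi_n,f$ define a chain, and $\deg f=e(v_n/v_{n-1})\deg\psi_n\deg\phi_n$. In case (i) we have $\deg\psi_n\ge2$, and Corollary~\ref{Cirr} gives the set $\Pred(v_f)$. In case (ii) we have $\deg\psi_n=1$ and $\mu_n\notin\Z$, so $s\ge1$, and the corollary gives $\Pred(v_f^\flat)$. Here $v_f^\flat=v_{n-1}$ if $[c_0;c_1,\dots,c_{s-1}]=0$. By (F1), the model $\mc X(v)$ includes exactly $v_0$ and $\Pred(v)$. The counts follow from \eqref{Epath}.
\end{proof}

\begin{remark}\label{Rcompare}
The valuations $v_f'$ and $v_f''$ of \cite{OS} are the two neighbors of $v_f$ in $\mc X(v_f)$, so they correspond to the parents $\mu_n^-$ and $\mu_n^+$. The convergent $[c_0;c_1,\dots,c_{s-1}]$ is the parent with the smaller denominator, and it is $\mu_n^-$ if the denominators agree. This is the dichotomy in \cite[Theorem 4.3]{OS}.
\end{remark}

\subsection{Examples}

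\begin{example}[A reducible polynomial]
Let $f=(x^8-\pi^3)(x^5-\pi^2)$ on $\PP^1_{\OO_K}$. In the initial chart with $\phi=x$, the slopes are $3/8=[0;2,1,2]$ and $2/5=[0;2,2]$, each with $\ell=1$. So the tree has one chart. We have $\SB^\flat(3/8)=\{1,\frac12,\frac13\}$, $\SB^\flat(2/5)=\{1,\frac12\}$ and $\sigma(3/8,2/5)=2/5$. The minimal embedded resolution includes exactly the valuations $[v_0,\ v(x)=r]$ with $r\in\{0,\frac13,\frac25,\frac12,1\}$. The value $2/5$ is needed only to separate the two factors.\footnote{The value $1/3$ is needed for $x^8-\pi^3$ alone. In \cite[Example 4.4]{OS}, the term $2/5$ is omitted from the path from $1$ to $3/8$, so that example stops one blowup early. The theorem it illustrates is not affected.}
\end{example}

\begin{example}[An imperfect residue field]\label{Eimperfect}
Let $k=\mathbb F_2(\theta)$ and $K=k((\pi))$. For $m\ge1$, consider the separable polynomial $f=x^2+\pi^{2m}x+\theta\pi^2$. In the initial chart with $\phi=x$, the only slope is $1$. The residual polynomial $y^2+\theta$ is irreducible. So one blowup suffices, and its valuation is $v_f$ itself.

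Over $k(\sqrt\theta)((\pi))$, the residual polynomial is a square. The successor has key $\phi_2=x+\sqrt\theta\,\pi$, and $f=\phi_2^2+\pi^{2m}\phi_2+\sqrt\theta\,\pi^{2m+1}$. The slope in this chart is $[m-1;2]$, with $\ell=1$. Now $1+(m-1)=m$ blowups are needed.
\end{example}

\begin{example}[A non-smooth point in genus one]
Let $p\ge5$, and consider the regular model $Y^2=X^3+p$ over $\Z_p$ at the cusp of its special fiber. Take $u=X$, $\phi_1=Y$ and
\[
f=p^2-X^7=Y^4-2X^3Y^2+X^6(1-X).
\]
The only slope is $3/2$, with residual polynomial $(y-1)^2$. A key is $\phi_2=Y^2-X^3=p$. In the second chart $N=2$ and $v_1(\phi_2)=3$, and the expansion $f=\phi_2^2-X^7$ gives the points $(0,14)$ and $(2,12)$. The slope is $1$, and the residual polynomial is a separable quadratic. So there are four exceptional curves. Their valuations, normalized by $v(X)=1$, are $[v_0,\ v_1(Y)=r]$ for $r\in\{1,2,\frac32\}$, and $[v_0,\ v_1(Y)=\frac32,\ v_2(p)=\frac72]$.
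\end{example}

\section{Normal models of the projective line}\label{Snormal}

A normal model of $\PP^1_K$ need not dominate a smooth model. We first show that, in a suitable coordinate, all its regular resolutions dominate $\PP^1_{\OO_K}$.

\subsection{Choice of coordinate}
The next lemma is standard. We include the proof because $\OO_K$ need not be excellent.

\begin{lemma}\label{Ldominate}
A model $\mc Z$ dominates a model $\mc Y$ if and only if it includes every valuation that $\mc Y$ includes.
\end{lemma}

\begin{proof}
A proper birational morphism to a normal scheme is an isomorphism over the points of codimension one. This gives one direction. Conversely, let $\Gamma\subseteq\mc Z\times_{\OO_K}\mc Y$ be the closure of the diagonal of the generic fibers. Suppose a curve in $\Gamma$ is contracted to a closed point of $\mc Z$. It then maps onto a component $E_v$ of the special fiber of $\mc Y$, so its local ring is the valuation ring of $v$. Thus the center of $v$ on $\mc Z$ is a closed point, which is impossible if $\mc Z$ includes $v$. So $\Gamma\to\mc Z$ is finite and birational, hence an isomorphism.
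\end{proof}

Let $v$ be a valuation included in a model of $\PP^1_K$, normalized to extend $\nu$. We say that the coordinate $x$ is \emph{adapted} to $v$ if $0\le v(x)<1$ and $v(x-\alpha)\le v(x)$ for all $\alpha\in K$.

\begin{lemma}\label{Ladapted}\hfill
\begin{enumerate}[\upshape (i)]
\item The maximum $\lambda=\max_{\alpha\in K}v(x-\alpha)$ exists. If $\alpha$ attains it, then $(x-\alpha)/\pi^{\lfloor\lambda\rfloor}$ is adapted to $v$.
\item If $x$ is adapted to $v$, then every regular model $\mc Z$ that includes $v$ dominates $\PP^1_{\OO_K}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $v(x-\alpha)$ is unbounded. By Taylor expansion at $x$, each nonzero $g\in K[x]$ then satisfies $v(g-g(\alpha))>v(g)$ for some $\alpha\in K$. So $v$ has residue field $k$, which is false. As $v$ is discrete, the maximum exists, and (i) follows.

For $\alpha\in K$ and $m\in\Z$, let $w_{\alpha,m}$ be the Gauss valuation of the coordinate $(x-\alpha)/\pi^m$. We claim that $\mc Z$ includes one of these. A section of $\mc Z$ meets the special fiber at a smooth $k$-point \cite[Corollary 9.1.32]{Liu}. Let $w$ be the valuation of the component through this point. Its value group is $\Z$, and $k$ is algebraically closed in its residue field. Let $x'$ be a coordinate adapted to $w$, chosen as in (i). Then $w(x')=0$, and the residue of $x'$ is not in $k$. This residue is therefore transcendental over $k$, so $w$ is the Gauss valuation of $x'$. This proves the claim.

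Suppose $\mc Z$ includes $w_{\alpha,m}$. By Lemma~\ref{Ldominate}, it dominates the corresponding smooth model. Put $\rho=v(x-\alpha)$. Since $x$ is adapted to $v$, we have $\rho=\min(v(x),\nu(\alpha))$. The center of $v$ on the smooth model is the closed point $0$ if $m<\rho$, and the closed point $\infty$ if $m>\rho$. In either case $\mc Z$ dominates the blowup of this point, by (F1). So $\mc Z$ includes $w_{\alpha,m+1}$ if $m<\rho$, and it includes $w_{\alpha,m-1}$ if $m>\rho$.

If $\nu(\alpha)\ge0$, then $0\le\rho<1$, and these steps lead to $w_{\alpha,0}=v_0$. If $\nu(\alpha)<0$, they lead to $w_{\alpha,\nu(\alpha)}=w_{0,\nu(\alpha)}$, and we continue with $\alpha=0$. So $\mc Z$ includes $v_0$, and Lemma~\ref{Ldominate} gives (ii).
\end{proof}

\subsection{The list of valuations}
Let $\mc Y$ be a normal model of $\PP^1_K$, and let $S$ be the set of valuations it includes. Choose $x$ adapted to some element of $S$, and put $\mc X=\PP^1_{\OO_K}$. Write the reduced divisor $D$ as
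\[
D=H+\sum_{v\in W}E_v,
\]
with $H$ horizontal and $W\subseteq S$. We also write $H$ for the closure of $D_K$ in $\mc X$. In a chart over a closed point $P\in\mc X$, the letter $f$ denotes a local equation of $H$ at $P$. By (F2) and \S\ref{Smaclane}, each $v\in S\setminus\{v_0\}$ has the form $v_{C,r}$, where $C$ is the last chart of a chain. Any Mac Lane chain for $v$ gives such a presentation. We fix one for each $v$.

For $v\in W$, we define a finite set of charts $\mc C(v)$ as follows. The set $\mc C(v_0)$ has one initial chart at each closed point of $H$. If $v=v_{C,r}\ne v_0$, then $\mc C(v)$ has one chart at $Q_{C,r,\psi}$ for each monic irreducible factor $\psi$ of $R_{C,r}(f)$.

\begin{theorem}\label{Tnormal}
The pair $(\mc Y,D)$ has an embedded resolution if and only if $D_K\otimes_K\hat K$ is reduced. It then has a minimal one, which includes exactly the following valuations. The four lists may overlap.
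\begin{enumerate}[\upshape (a)]
\item The valuation $v_0$, and the sets $\Pred(v)$ of \eqref{Epred} for $v\in S$.
\item For each closed point of $H$ on $\mc X$, the $v_{C,r}$ with $C\in\mc T(f)$ and $r\in\Sigma_C$.
\item For each $v=v_{C,r}\in W\setminus\{v_0\}$, the $v_{C,r'}$ such that $r$ is a parent of $r'$ and one of the following holds:
\begin{itemize}
\item the other parent $r''$ of $r'$ is finite and $v_{C,r''}\in W$;
\item $r'\in\SB(\mu)$ for some slope $\mu$ of $f$ in $C$.
\end{itemize}
\item For each $v\in W$ and $C'\in\mc C(v)$, the $v_{C',1/j}$ with $1\le j\le\max(1,\lceil1/\mu\rceil)$, where $\mu$ is the least slope of $f$ in $C'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $T_0$ be the set of infinitely near points of $\mc X$ whose valuations occur in (a). By Lemma~\ref{Ladapted}, Lemma~\ref{Ldominate} and (F1), the regular models dominating $\mc Y$ are the $\mc X_T$ with $T\supseteq T_0$. So $(\mc Y,D)$ has the same embedded resolutions as $\mc X_{T_0}$ with the strict transform of $D$. By Lemma~\ref{Lsing}, such an $\mc X_T$ is an embedded resolution if and only if $T$ contains every point $Q$ with
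\begin{equation}\label{Ecriterion}
m_Q(H)+\#\{v\in W\mid Q\text{ lies on }E_v\}\ge2 .
\end{equation}
Here $Q$ \emph{lies on} $E_v$ if the valuation ring of $v$ is a localization of $\OO_Q$. There are three ways to satisfy \eqref{Ecriterion}.

First, we may have $m_Q(H)\ge2$. By the proof of Theorem~\ref{Tlocal}, these points give (b).

Second, $Q$ may lie on two curves $E_v$ with $v\in W$. Let $E_{C,r}$ be the one created later. The other must pass through $Q_{C,r}$, so it is $E_{C,r''}$ for a finite parent $r''$ of $r$. The two curves cross transversally at a single point, and blowing it up separates them. This point is $Q_{C,r'}$, where $r'$ has parents $r$ and $r''$. Conversely, any $Q_{C,r'}$ lies on the curves of both parents of $r'$. This gives the first alternative in (c).

Third, $Q$ may lie on $H$ and on some $E_v$ with $v\in W$. Suppose $v=v_{C,r}\ne v_0$. By \S\ref{Smonomial}, the points on $E_v$ are of two kinds: the $Q_{C,r'}$ such that $r$ is a parent of $r'$, and the $Q_{C',1/j}$ with $j\ge1$, where $C'$ is a chart at some $Q_{C,r,\psi}$. For $v=v_0$ only the second kind occurs, with $C'$ initial. By \eqref{Emult}, the points of the first kind that lie on $H$ give the second alternative in (c). By Proposition~\ref{Ptoric}(iii), a point of the second kind can lie on $H$ only if $C'$ may be taken in $\mc C(v)$. By \eqref{Emult}, it then does so exactly when $1/j\in\SB(\mu)$ for some slope $\mu$ of $f$ in $C'$. This means that $j=1$ or $\mu<1/(j-1)$, which gives (d).

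The lists (a) and (d) are finite. So is (c), since the only infinite path that can occur is $\SB(\infty)$, and it contributes at most $r'=r+1$. By Theorem~\ref{Tintro}(i), the list (b) is finite if and only if $D_K\otimes_K\hat K$ is reduced. This proves the theorem, and with it Theorem~\ref{Tintro}(ii).
\end{proof}

\end{document}
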